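\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[The minimal exact crossed product and subgroups]{The minimal exact crossed product and closed subgroups}
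\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss, Echterhoff and Willett proved that the smallest exact crossed-product functor of a locally compact group $G$ agrees with the reduced one on the coefficient algebra $\C$, and asked whether it restricts to the corresponding functor of every closed subgroup $H$. We show that it does if $H$ is approximately normal or acts amenably on a compact $G$-space. This extends their theorem from $\C$ to $C_0(G/H)$. In general the answer is negative, also for the functor of Baum, Guentner and Willett: every non-exact countable group gives rise to a cocompact lattice for which it fails. We also construct a group with a closed free subgroup to which no exact functor restricts as the reduced crossed product. Thus the reduced crossed product of exact groups has no exact extension to all groups that obeys Green's imprimitivity theorem.
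\end{abstract}

\maketitle

\section{Introduction}

An action of a locally compact group $G$ on a $C^*$-algebra $A$ can be turned into a $C^*$-algebra in several ways. A \emph{crossed-product functor} $\rtimes_\mu$ completes $C_c(G,A)$, functorially in $A$, in a norm between the reduced and the maximal one. The reduced functor does not always preserve short exact sequences, and Higson, Lafforgue and Skandalis \cite{HLS} used this to disprove the Baum--Connes conjecture with coefficients. In response, Baum, Guentner and Willett \cite{BGW} restated the conjecture for the smallest exact Morita compatible functor $\rtimes_\E$.

The main theorem of Buss, Echterhoff and Willett \cite[Theorem 3.5]{BEW} says that exactness at the middle term already forces a functor to be exact. It identifies the smallest exact functor $\rtimes_\eps$, which they show to satisfy
\begin{equation}\label{point}
\C\rtimes_\eps G=C^*_r(G).
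\end{equation}
Their further claim that $\rtimes_\eps=\rtimes_\E$ was withdrawn in an erratum, so we keep the two functors apart. Both are the reduced functor when $G$ is exact.

Equation \eqref{point} concerns the smallest homogeneous space of $G$. The others are governed by Green's imprimitivity theorem, which \emph{restricts} any functor $\rtimes_\mu$ for $G$ to a functor $\rtimes_{\mu|_H}$ for a closed subgroup $H$. It is defined so that $\Ind_H^GB\rtimes_\mu G$ is Morita equivalent to $B\rtimes_{\mu|_H}H$. The maximal and the reduced functor restrict to themselves. One is led to ask:
\begin{itemize}
\item[\textbf{Q1.}] Is $C_0(G/H)\rtimes_\eps G=C_0(G/H)\rtimes_rG$ for every closed subgroup $H$?
\item[\textbf{Q2.}] Is $\rtimes_{\eps_G|_H}=\rtimes_{\eps_H}$? Is $\rtimes_{\E_G|_H}=\rtimes_{\E_H}$?
\item[\textbf{Q3.}] Is there any choice of exact functors for all groups that is compatible with restriction and is reduced for exact groups?
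\end{itemize}
Question Q2 is \cite[Question 7.4]{BEW}, the precise form of the fourth question in the introduction of that paper. A positive answer for $\rtimes_\eps$ implies one to Q1, by \eqref{point}. A positive answer for $\rtimes_\E$ makes the reformulated Baum--Connes conjecture pass from $G$ to $H$ \cite[Proposition 6.6]{BEWsurvey}. The answer is known to be positive for open subgroups \cite[Theorem 6.3]{BEW} and for normal subgroups \cite[Theorem 7.13]{BEWsurvey}.

In Section \ref{sec-pos} we extend these results. Call $H$ \emph{approximately normal} if $G/H$ carries almost $H$-invariant probability densities that concentrate at the base point. Open, normal and amenable subgroups have this property, as do all closed subgroups of SIN groups.

\begin{theorem}[see Theorem \ref{thm-pos}]\label{A}
Suppose that $H$ is approximately normal in $G$, or acts amenably on some compact $G$-space. Then $\rtimes_{\eps_G|_H}=\rtimes_{\eps_H}$, $\rtimes_{\E_G|_H}=\rtimes_{\E_H}$, and $C_0(G/H)\rtimes_\eps G=C_0(G/H)\rtimes_rG$.
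\end{theorem}

Our main results say that all three questions have negative answers in general. The mechanism is isolated in Section \ref{sec-cosets}. A finite subset of $G$ can look locally like a subset of a coset of $H$ without being close to any single coset. Every exact functor for $G$ sees such sets, although they have no counterpart in $H$.

In Section \ref{sec-lattice} we attach to each countable group $\Gamma$ explicit totally disconnected groups $G_n$, $n\geq1$, in which wreath products $H_n=(F_{2^n-1}\times(\Z/2)^n)\wr\Gamma$ are cocompact lattices. Here $F_k$ is the free group of rank $k$.

\begin{theorem}[see Theorem \ref{thm-lattice}]\label{B}
The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is exact;
\item $C(G_n/H_n)\rtimes_\eps G_n=C(G_n/H_n)\rtimes_rG_n$ for all $n$;
\item $\rtimes_{\eps_{G_n}}$ restricts to $\rtimes_{\eps_{H_n}}$ for all $n$;
\item $\rtimes_{\E_{G_n}}$ restricts to $\rtimes_{\E_{H_n}}$ for all $n$.
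\end{enumerate}
\end{theorem}

\noindent So the failure is not a feature of specially built groups: it characterizes non-exactness. (For other recent characterizations, through Roe algebras, see \cite{DT,FLZ}.) In \cite[Section 6 and Question 7.4]{BEW} a positive answer to Q2 for cocompact subgroups is reported as known, with a reference to \cite{BEWsurvey}. Theorem \ref{B} shows that this statement is not correct.

Finally, Section \ref{sec-free} shows that no better choice of functors can help.

\begin{theorem}[see Theorem \ref{thm-free}]\label{C}
There is a totally disconnected group $G$ with a closed, finitely generated free subgroup $F$ such that no exact crossed-product functor for $G$ restricts to the reduced functor for $F$.
\end{theorem}

The constructions borrow several ideas. The groups $G_n$ are semi-restricted wreath products, as studied in \cite{Cornulier,LeBoudec}. Passing from non-amenability to subgraphs of large girth goes back to \cite{GL,Kun}, and we start from Elek's description of property A \cite{Elek}. Theorem \ref{C} rests on Osajda's labellings \cite{Osajda}. Imposing linear codes on the relators of a small cancellation group, and letting lamps select a subgraph of bounded degree, are devices of OpenAI's counterexample to the Baum--Connes conjecture \cite{OpenAI} and of Yu's refinement \cite{Yu}. We use the code for a different purpose, namely as a compact group of automorphisms of a second Cayley graph.

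\medskip
\noindent\textbf{Conventions:} Groups are locally compact and second countable, with identity $1$. A \emph{$G$-algebra} is a $C^*$-algebra with a continuous $G$-action, and crossed-product functors are as in \cite[Definition 3.2]{BEWsurvey}. A covariant representation of $A$ is \emph{$\mu$-continuous} if its integrated form extends to $A\rtimes_\mu G$. A path in a graph is \emph{reduced} if it does not backtrack, a \emph{cycle} is a simple closed reduced path, and $g(X)$ is the girth of $X$.

\section{Approximately normal subgroups}\label{sec-pos}

Throughout this section, $H$ is a closed subgroup of $G$. We prove Theorem \ref{A} after recording four known facts.
\begin{itemize}
\item[(E)] Let $\rtimes_\mu$ be exact. A $\mu$-continuous representation of $A$ that vanishes on an invariant ideal $I$ is $\mu$-continuous for $A/I$. A nondegenerate equivariant $*$-homomorphism $A\to\M(B)$ descends to $A\rtimes_\mu G\to\M(B\rtimes_\mu G)$ \cite[Lemma 3.3]{BEWbc}. By \cite[Theorem 3.5]{BEW}, exactness at the middle term is enough for all this.
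\item[(R)] A covariant representation of an $H$-algebra $B$ is $\mu|_H$-continuous if and only if the induced representation of $\Ind_H^GB$ is $\mu$-continuous. If $\rtimes_\mu$ is exact, then so is $\rtimes_{\mu|_H}$ \cite[Theorem 6.3]{BEWsurvey}. An $\eps_G$-continuous representation is $\eps_H$-continuous when the action is restricted to $H$ \cite[Lemma 6.2]{BEW}.
\item[(T)] If $D$ is a unital commutative $G$-algebra, the closure of $C_c(G,A)$ in $(A\otimes D)\rtimes_{\max}G$ defines an exact Morita compatible functor \cite[Section 5]{BGW}. This functor therefore dominates $\rtimes_\E$. (Compare \cite{KS}; we need only this inequality.)
\item[(M)] A covariant representation $(\pi,u)$ of $A$ is $\E$-continuous if and only if the representation $(\pi\otimes\id,u\otimes\lambda_G)$ of $A\otimes\K(L^2(G))$ is $\eps$-continuous. Tensoring with compact operators carrying the trivial action does not affect $\eps$-continuity \cite[Appendix B]{BEW}.
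\end{itemize}

\begin{definition}
The subgroup $H$ is \emph{approximately normal} if there is a net $(m_i)$ of probability measures on $G/H$, absolutely continuous with respect to a quasi-invariant measure, whose supports shrink to the point $H$, and such that $\|hm_i-m_i\|\to0$ uniformly for $h$ in compact subsets of $H$.
\end{definition}

\begin{example}
If $H$ is open, take the point mass. If $H$ is normal, it acts trivially on $G/H$. If $H$ normalizes arbitrarily small compact neighbourhoods of $1$, as in a SIN group, push forward normalized Haar measure on these. If $H$ is amenable, convolve a compactly supported Reiter function on $H$ with a density supported very close to the fixed point $H\in G/H$.
\end{example}

\begin{theorem}\label{thm-pos}
Suppose that $H$ is approximately normal, or that $H$ acts amenably on a compact $G$-space $X$. Then $\rtimes_{\eps_G|_H}=\rtimes_{\eps_H}$ and $\rtimes_{\E_G|_H}=\rtimes_{\E_H}$. In particular, $C_0(G/H)\rtimes_\eps G=C_0(G/H)\rtimes_rG$.
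\end{theorem}

\begin{proof}
Let $B$ be an $H$-algebra, and suppose first that $H$ is approximately normal. By (R), $\rtimes_{\eps_G|_H}$ dominates $\rtimes_{\eps_H}$. Conversely, let $(\rho,v)$ be an $\eps_G|_H$-continuous representation of $B$ on $\mathcal H$, and let $(\Pi,U)$ be the induced representation. By (R), $(\Pi,U|_H)$ is $\eps_H$-continuous.

Realize $(\Pi,U)$ on half-densities on $G/H$ with values in $G\times_H\mathcal H$. Let $\zeta\colon G\to\mathcal H$ be bounded and continuous with $\zeta(gh)=v_h^{-1}\zeta(g)$. The values $\zeta(1)$ of such functions are dense in $\mathcal H$. Put $\zeta_i=\zeta\sqrt{m_i}$. For $b\in\Ind_H^GB$ and $h\in H$,
$$
\langle\Pi(b)U_h\zeta_i,\zeta_i\rangle=\int_{G/H}\langle\rho(b(g))\zeta(h^{-1}g),\zeta(g)\rangle\,d\sqrt{(hm_i)\,m_i}\,(gH).
$$
The integrand is continuous in $(h,gH)$. The measure is supported in the support of $m_i$, and its mass tends to $1$. So the integral tends to $\langle\rho(b(1))v_h\zeta(1),\zeta(1)\rangle$, uniformly for $h$ in compact sets. Thus $(\rho\circ\ev_1,v)$ is weakly contained in $(\Pi,U|_H)$ and is $\eps_H$-continuous. The map $\ev_1\colon\Ind_H^GB\to B$ is an $H$-equivariant surjection, so $(\rho,v)$ is $\eps_H$-continuous by (E). This proves $\rtimes_{\eps_G|_H}=\rtimes_{\eps_H}$.

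Induction commutes with tensoring by $(\K(L^2(G)),\lambda_G)$. By (R) and (M), a representation $(\rho,v)$ is therefore $\E_G|_H$-continuous if and only if $(\rho\otimes\id,v\otimes\lambda_G|_H)$ is continuous for $\eps_G|_H=\eps_H$. As $\lambda_G|_H$ is a multiple of $\lambda_H$, (M) says that this is equivalent to $\E_H$-continuity of $(\rho,v)$.

Now suppose that $H$ acts amenably on $X$. The maximal and reduced crossed products of $B\otimes C(X)$ by $H$ agree \cite{AD}. Hence so do those of $\Ind_H^G(B\otimes C(X))=\Ind_H^GB\otimes C(X)$ by $G$. By (T), $\rtimes_{\E_G|_H}=\rtimes_r$, and so $\rtimes_{\eps_G|_H}=\rtimes_r$. Then $H$ is exact by (R), and all four functors are reduced.

The last assertion follows from \eqref{point} for $H$.
\end{proof}

\section{Approximate cosets}\label{sec-cosets}

Throughout this section, $G$ is unimodular, $K$ is a compact open subgroup of measure $1$, and $H$ is a subgroup with $H\cap K=\{1\}$. We give a lower bound for $\rtimes_{\mu|_H}$ that holds for every exact functor $\rtimes_\mu$.

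Call $Y\subseteq G$ \emph{separated} if $y^{-1}y'\notin K$ for distinct $y,y'\in Y$. Let $\Y$ be the set of non-empty separated subsets, with the Fell topology. Thus $Y_j\to Y$ if every point of $Y$ is a limit of points $y_j\in Y_j$, and all cluster points of such sequences lie in $Y$. The space $\Y\cup\{\emptyset\}$ is compact and metrizable, so $\Y$ is a locally compact $G$-space under left translation.

For $f\in\C[H]$ define $\tilde f\in C_c(G)$ by $\tilde f(hk)=f(h)$ on $HK$ and $\tilde f=0$ elsewhere. For $Y\in\Y$, let $f[Y]$ be the operator on $\ell^2(Y)$ with matrix $(\tilde f(y^{-1}y'))_{y,y'}$.

\begin{definition}
A sequence of finite sets $Y_j\in\Y$ is an \emph{approximate $H$-coset} if all cluster points of all sequences $z_j\in Y_j^{-1}Y_j$ lie in $H$. Its \emph{limit set} $\Omega$ consists of all limits in $\Y$ of sequences $g_iY_{j_i}$ with $g_i\in G$ and $j_i\to\infty$.
\end{definition}

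The limit set is closed and invariant, and each $Y\in\Omega$ lies in a single left coset of $H$. So $Y\mapsto YH$ is a continuous equivariant map $\Omega\to G/H$, and $C_0(\Omega)$ is induced from an $H$-algebra.

\begin{proposition}\label{prop-lower}
Let $\rtimes_\mu$ be an exact functor for $G$, let $(Y_j)$ be an approximate $H$-coset, and let $f\in\C[H]$. Put $t=\limsup_j\|f[Y_j]\|$.
\begin{enumerate}
\item The norm of $f$ in $\C\rtimes_{\mu|_H}H$ is at least $t$.
\item If $\rtimes_{\mu|_H}=\rtimes_r$, then $\sup_{Y\in\Omega}\|f[Y]\|\geq t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\Phi\in C_c(G,C_0(\Y))$ by
$$
\Phi(s,Y)=\sum_{y,y'\in Y}1_K(y)\,\tilde f(y^{-1}y')\,1_K(s^{-1}y').
$$
The regular representation $\Lambda_Y$ on $L^2(G)$ attached to the point $Y$ is given by $(\Lambda_Y(\Phi)\xi)(g)=\int\Phi(s,gY)\xi(s^{-1}g)\,ds$. This operator has matrix $f[Y]$ with respect to the orthonormal vectors $1_{Ky^{-1}}$, $y\in Y$, and vanishes on their orthogonal complement. Hence $\|\Lambda_Y(\Phi)\|=\|f[Y]\|$.

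If $\psi\in C_0(\Y)$ vanishes on $\Omega$, then $\sup_g|\psi(gY_j)|\to0$ by compactness. So the $C^*$-seminorm $\limsup_j\|\Lambda_{Y_j}(\cdot)\|$ on $C_0(\Y)\rtimes_\mu G$ vanishes on $C_c(G,C_0(\Y\setminus\Omega))$. By exactness it descends to $C_0(\Omega)\rtimes_\mu G$. Therefore
\begin{equation}\label{lower}
\|\Phi|_\Omega\|_\mu\geq t.
\end{equation}
If $\rtimes_{\mu|_H}=\rtimes_r$, then $C_0(\Omega)\rtimes_\mu G=C_0(\Omega)\rtimes_rG$ because $C_0(\Omega)$ is induced. The left side of \eqref{lower} is then $\sup_{Y\in\Omega}\|f[Y]\|$, which proves (2).

Green's bimodule between $C_0(G/H)\rtimes_\mu G$ and $\C\rtimes_{\mu|_H}H$ is a completion of $C_c(G)$; see \cite[Theorem 4.22]{Williams} for the formulas. The vector $\xi=1_K$ has right inner product $\langle\xi,\xi\rangle=1$. So the left inner product of $\xi f$ with $\xi$, which is
$$
\Phi_0(s,gH)=\sum_{h,h'\in H}1_K(gh)\,f(h^{-1}h')\,1_K(s^{-1}gh'),
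$$
satisfies $\|\Phi_0\|_\mu=\|f\|_{\mu|_H}$. By (E), the map $\Omega\to G/H$ sends $\Phi_0$ to a multiplier $\Phi_1$ of $C_0(\Omega)\rtimes_\mu G$ of no larger norm. Let $\chi\in C_0(\Omega)$ be the indicator function of $\{Y:Y\cap K\neq\emptyset\}$. Then $\chi\Phi_1\chi=\Phi|_\Omega$, and (1) follows from \eqref{lower}.
\end{proof}

Both of our approximate cosets will be built from graphs supplied by the following lemma.

\begin{lemma}\label{lem-sparse}
Let $V$ be a finite set. For two-element subsets $e\subseteq V$ let $p_e\in[0,1]$, with $999\leq\sum_{e\ni x}p_e\leq1000$ for all $x\in V$. Let $\mathcal B$ be a family of non-empty sets of edges with $\sum_{B\in\mathcal B}\prod_{e\in B}p_e\leq|V|$. Then there is a connected graph with vertices in $V$ and edges in $\{e:p_e>0\}$ that contains no member of $\mathcal B$, has maximal degree at most $10^4$, and has average degree at least $700$.
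\end{lemma}

\begin{proof}
Keep each edge $e$ independently with probability $p_e$. Discard a kept edge if one of its ends lies on at least $10^4$ other kept edges. By Markov's inequality this has conditional probability at most $1/5$. Then discard one edge from each surviving member of $\mathcal B$. The expected number of remaining edges is at least $(\frac45\cdot499-1)|V|>350|V|$. Choose an outcome with this many edges, and in it a component of largest average degree.
\end{proof}

\section{Cocompact lattices}\label{sec-lattice}

In this section $\Gamma$ is a countable group, and we prove Theorem \ref{B}.

Let $Q=(\Z/2)^n$. Write $a(Q)$, $b(Q)$, $c(Q)$ for the three copies of $Q$ in $\Lambda=(Q*Q)\times Q$, in this order. Let $R$ be the kernel of the map $Q*Q\to Q$ that is the identity on both free factors. It is free on the elements $a(q)b(q)$, $q\neq0$.

Let $G_n$ be the group of pairs $(w,x)$, where $x\in\Gamma$ and $w\colon\Gamma\to\Lambda$ takes values in $b(Q)$ outside a finite set. The product is $(w,x)(w',x')=(w\cdot w'(x^{-1}\,\cdot\,),xx')$. We call $x$ the \emph{position} and $w(i)$ the \emph{lamp} at $i$, and we identify $\Lambda$ with the lamps at $1$. Topologize $G_n$ so that $K=b(Q)^\Gamma$ is compact and open, and put
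$$
H_n=(R\times c(Q))\wr\Gamma .
$$
Then $G_n=H_nK$ and $H_n\cap K=\{1\}$. So $H_n$ is a cocompact lattice, and $G_n$ is unimodular.

\begin{lemma}\label{lem-girth}
If $\Gamma$ is not exact, there is a finite symmetric set $S\subseteq\Gamma\setminus\{1\}$ such that $\Cay(\Gamma,S)$ has finite connected subgraphs of arbitrarily large girth with maximal degree at most $10^4$ and average degree at least $700$.
\end{lemma}

\begin{proof}
Some finitely generated subgroup is not exact, so its Cayley graph, of degree $\Delta$ say, does not have property A \cite{Ozawa}. By Elek's theorem \cite{Elek} it is not uniformly locally amenable. This means that there is $\delta>0$ such that for each $k$ there is a finite subgraph $X$ in which every set $A$ of at most $k$ vertices has at least $\delta|A|$ boundary edges.

Let $L_X$ be the Laplacian of $X$ and $P=1-L_X/(2\Delta)$. This is a positive symmetric Markov operator. By Cheeger's inequality, its compression to any set of at most $k$ vertices has norm at most $\rho$, for some $\rho<1$ depending only on $\delta$ and $\Delta$. Hence $P^j(x,y)\leq\rho^j$ whenever $\Delta^{j+1}\leq k$.

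Fix $j$ with $\rho^j\leq10^{-4}$, and let $S$ be the ball of radius $j$ with $1$ removed. Given $g\geq 3$, take $k\geq\Delta^{jg+1}$. Put $p_{\{x,y\}}=1000P^j(x,y)$, and let $\mathcal B$ consist of the cycles of length at most $g$. The cycles of length $l$ have total weight at most $1000^l\operatorname{tr}(P^{jl})\leq10^{-l}|X|$. Now apply Lemma \ref{lem-sparse}.
\end{proof}

For the next two lemmas, let $\Gamma$ be non-exact, fix such a set $S$, and take $n=|S|$. Write $G=G_n$, $H=H_n$, and $Q=(\Z/2)^S$, with basis $(\delta_s)$. For $s\in S$ put
$$
\ell_s=a(\delta_s)b(\delta_s),\qquad t_s=\ell_s\,s\,\ell_{s^{-1}}^{-1}\in H,
$$
so that $t_s^{-1}=t_{s^{-1}}$. The characters of $c(Q)$ correspond to the subsets $J\subseteq S$. Let $P_s\in\C[c(Q)]$ be the sum of the minimal projections belonging to those $J$ with $s\in J$ and $|J|\leq10^4$. Then $\sum_sP_s\leq10^4$. Define
$$
f=\sum_{s\in S}P_s\,t_s\,P_{s^{-1}}\in\C[H].
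$$

\begin{lemma}\label{lem-upper}
The norm of $f$ in $\C\rtimes_\E H$ is at most $300$.
\end{lemma}

\begin{proof}
Let $H'=R\wr\Gamma$, and consider the graph on $H'$ with edges $\{h,ht_s\}$. We claim that it has an orientation with all out-degrees at most $2$.

For $h=(w,x)$, call the half-edge $(h,s)$ \emph{cancelling} if the reduced word $w(x)$ ends in $\ell_s^{-1}$. Each vertex has at most one cancelling half-edge. Orient every edge that has a cancelling half-edge away from the vertex of one such half-edge. It suffices to show that the other edges form a forest, since a forest has an orientation with out-degrees at most $1$.

Suppose that a reduced path of such edges, with steps $t_{s_1},\dots,t_{s_l}$, has positions $x_0,\dots,x_l=x_0$, where $x_0,\dots,x_{l-1}$ are distinct. After the first step, the lamp at $x_0$ is a reduced word ending in $\ell_{s_1}$. It does not change until the last step. The half-edge at the final vertex is not cancelling, so this same word ends in $\ell_{s_l^{-1}}$. Hence $s_l=s_1^{-1}$ and $x_{l-1}=x_1$. Then $l=2$ and the path backtracks, a contradiction. So reduced paths of such edges never return to a position, which proves the claim.

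Let $H$ act on $\ell^\infty(H')$ by right translation through the quotient map $H\to H'$. Let $\chi_s\in\ell^\infty(H')$ be the indicator function of the set of $h$ for which $\{h,ht_s\}$ points away from $h$. In $\ell^\infty(H')\rtimes_{\max}H$ we have
$$
\chi_s+t_s\chi_{s^{-1}}t_s^{-1}=1,\qquad\sum_s\chi_s\leq2,
$$
and the $P_s$ commute with $\ell^\infty(H')$. Thus $f=f_0+f_0^*$, where $f_0=\sum_s\chi_sP_st_sP_{s^{-1}}$. By the Cauchy--Schwarz inequality,
$$
\|f_0\|^2\leq\Big\|\sum_s\chi_s\Big\|\,\Big\|\sum_sP_{s^{-1}}\Big\|\leq2\cdot10^4.
$$
The lemma follows from (T).
\end{proof}

\begin{lemma}\label{lem-coset}
There is an approximate $H$-coset $(Y_j)$ with $\|f[Y_j]\|\geq700$ for all $j$.
\end{lemma}

\begin{proof}
Let $B\subseteq\Gamma$ be finite and symmetric, containing $S$ and $1$. We construct a set $Y$, and obtain $(Y_j)$ by letting $B$ increase to $\Gamma$. Choose a subgraph $T$ as in Lemma \ref{lem-girth} with $g(T)>4|B|+3$, and a vertex $x_0$ of $T$.

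Let $X$ be the mod $2$ homology cover of $T$. Its vertices are the pairs $\xi=(x,z)$, where $x$ is a vertex of $T$ and $z$ is a mod $2$ chain of edges of $T$ with boundary $x_0+x$. Crossing an edge adds that edge to $z$. For a vertex $i$ of $T$ put $q_i(z)=\sum_sz(\{i,is\})\delta_s\in Q$.

Choose $1\leq r_i\leq2|B|+1$ so that the spheres of radius $r_i$ and $r_i+1$ about $i$ in $T$ both miss $iB$. This is possible because there are $|B|+1$ disjoint pairs of consecutive spheres to choose from. The ball of radius $r_i$ induces a tree. Put $\beta_i(x)=\delta_s$ if $0<d_T(i,x)\leq r_i$ and the geodesic from $i$ to $x$ begins with the edge $\{i,is\}$, and put $\beta_i(x)=0$ otherwise. For $\xi=(x,z)$ define
$$
y_\xi=(w_\xi,x),\qquad w_\xi(i)=a(q_i(z))\,b(\beta_i(x)),
$$
with trivial lamps outside $T$. We need two properties of these elements.

\emph{Neighbours.} Let $\xi'$ be the neighbour of $\xi$ over the edge $\{x,xs\}$. Then $w_\xi(i)^{-1}w_{\xi'}(i)$ equals $\ell_s$ for $i=x$ and $\ell_{s^{-1}}^{-1}$ for $i=xs$. For the other vertices $i$ it equals $b(\beta_i(x)+\beta_i(xs))$. This is trivial unless the edge joins the two chosen spheres about $i$, in which case $i\notin xB$. Hence
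\begin{equation}\label{step}
y_\xi^{-1}y_{\xi'}=k\,t_s\quad\text{for some $k\in K$ that is trivial on $B$.}
\end{equation}

\emph{Nearby points.} Let $\xi=(x,z)$ and $\xi'=(x',z')$. Suppose that $1\in A\subseteq\Gamma$, that $|A|<g(T)$, and that $y_\xi^{-1}y_{\xi'}$ has its position in $A$ and all its lamps outside $A$ in $b(Q)$. Then $q_i(z+z')=0$ for $i\notin xA$. So the chain $z+z'$, whose boundary is $x+x'$, lies in the forest that $T$ induces on $xA$. It is therefore the path from $x$ to $x'$ in this forest. In particular,
\begin{equation}\label{near}
d_X(\xi,\xi')<|A|.
\end{equation}

Let $M=\bigoplus_\Gamma c(Q)$, a normal subgroup of $G$ contained in $H$. Let $M_T$ be its finite subgroup supported on $T$, and put $Y=\{\nu y_\xi:\nu\in M_T,\ \xi\in X\}$. By \eqref{near} with $A=\{1\}$, these elements are distinct and $Y$ is separated.

For each compact subset of $G$ there is a finite set $A$ that contains the positions of its elements, and outside which their lamps lie in $b(Q)$. By \eqref{near}, once $B$ is large, an element of $Y^{-1}Y$ in this compact set is a product of an element of $M$ and fewer than $|A|$ factors of the form \eqref{step}. The terms $k$ tend to $1$ as $B$ increases. So $(Y_j)$ is an approximate $H$-coset.

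Finally, $\tilde f$ is supported in $\bigcup_sMt_sK$. View $f[Y]$ as a matrix indexed by $X$ with entries acting on $\ell^2(M_T)$. By \eqref{near} with $A=\{1,s\}$, its $(\xi,\xi')$ entry vanishes unless $\xi$ and $\xi'$ are neighbours. For neighbours over $\{x,xs\}$ we have $kt_s\in t_sK$ in \eqref{step}. So the entry is convolution by $P_s$ in the lamp at $x$ and by $P_{s^{-1}}$ in the lamp at $xs$. Consider the character of $M_T$ that is given at each $x$ by the set $\{s:\{x,xs\}\text{ is an edge of }T\}$. All these entries fix it. So $f[Y]$ contains the adjacency matrix of $X$, whose norm is at least the average degree of $T$.
\end{proof}

\begin{theorem}\label{thm-lattice}
If $\Gamma$ is exact, then $G_n$ and $H_n$ are exact for all $n$. If $\Gamma$ is not exact, there are $n$ and $f\in\C[H_n]$ such that
$$
\|f\|_r\leq\|f\|_{\E_{H_n}}\leq300<700\leq\|f\|_{\mu|_{H_n}}
$$
for every exact functor $\rtimes_\mu$ for $G_n$. In particular, the conditions of Theorem \ref{B} are equivalent.
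\end{theorem}

\begin{proof}
The group $G_n$ is an iterated extension of the exact groups $\bigoplus_\Gamma(R\times Q)$ and $K$, and of $\Gamma$. Exactness passes to extensions and closed subgroups \cite{KW}. So if $\Gamma$ is exact, all functors in Theorem \ref{B} are reduced and (2)--(4) hold. Otherwise, combine Lemmas \ref{lem-upper} and \ref{lem-coset} with Proposition \ref{prop-lower}(1). The resulting inequalities contradict each of (2)--(4).
\end{proof}

\section{Free subgroups}\label{sec-free}

We now prove Theorem \ref{C}. We build two graphical small cancellation groups $\Gamma$ and $L$. A linear code on the edges of the Cayley graph of $\Gamma$ will act on the Cayley graph of $L$ by changing labels. A relator of $L$ can then be relabelled locally, though not globally, so as to lie in a free subgroup.

\subsection*{Small cancellation} Put $\lambda=1/100$. An \emph{alphabet} is a finite set with a fixed-point-free involution, and labellings of directed edges respect reversal. A family of finite connected labelled graphs satisfies $C'(\lambda)$ if distinct edges leaving a vertex have distinct labels, and if the label of a reduced path of length at least $\lambda g(X)$ in a member $X$ occurs on no other path in the family. The group of the family is generated by the alphabet, with the labels of closed paths as relations. We use two standard facts about its Cayley graph.
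\begin{itemize}
\item[(S1)] Every label-preserving map from a member of the family to the Cayley graph is an isometric embedding with convex image \cite[Lemma 2.15]{GS}. The images are called \emph{relators}. Distinct relators $U$ and $W$ share no reduced path of length at least $\lambda g(U)$.
\item[(S2)] Every cycle, read from any one of its vertices, has a subpath $P$ that extends to a cycle $PP'$ in a relator $W$ with $|P'|<3\lambda g(W)$.
\end{itemize}
Fact (S2) is Greendlinger's lemma. Indeed, the cycle bounds a disc diagram whose interior arcs are pieces \cite[Lemma 2.4]{GS}. If there is more than one face, Strebel's formula \cite[Lemma 2.14]{GS} gives two faces with one exterior arc and at most three interior arcs. One of these exterior arcs does not have the chosen vertex in its interior.

\subsection*{The group $\Gamma$ and its code} Fix a prime $q>10^8$ with $q\equiv1\pmod4$, and put $D=q+1$. By \cite{LPS} there are connected bipartite $D$-regular graphs $\Theta_n$ with second eigenvalue at most $2\sqrt D$, girth tending to infinity, and bounded ratio of diameter to girth. By Osajda's theorem \cite[Theorem 1]{Osajda}, after passing to a subsequence they have a $C'(\lambda)$ labelling by an alphabet $\Sigma$. Fix a prime $p>2\cdot4^{D^2}$.

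\begin{lemma}\label{lem-code}
For all large $n$ there is a linear space $C_n$ of $\F_p$-valued functions on the undirected edges of $\Theta_n$ such that:
\begin{enumerate}
\item every function on the edges of a ball of radius $g(\Theta_n)/3$ extends to an element of $C_n$;
\item for $0\neq c\in C_n$ and $j\geq1$, at most $|\Theta_n|(3\sqrt D)^j$ walks of length $j$ use only edges on which $c\in\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the number of edges of $\Theta_n$ and $b$ the number of edges of such a ball. Then $b=o(N)$. Also $b$ grows exponentially with the girth, while $|\Theta_n|$ grows at most exponentially with it. Choose independent uniform vectors $v_e\in\F_p^{2b}$, and let $C_n$ consist of the functions $e\mapsto\langle\eta,v_e\rangle$, $\eta\in\F_p^{2b}$.

The vectors of a given ball are dependent with probability at most $p^{-b}$. So (1) fails with probability at most $|\Theta_n|p^{-b}\to0$. For fixed $\eta\neq0$, the probability that at least $N/D^2$ values lie in $\{0,1\}$ is at most $2^N(2/p)^{N/D^2}\leq2^{-N}$. Since $p^{2b}2^{-N}\to0$, we may assume that this happens for no $\eta\neq0$.

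The edges in (2) then touch at most $|\Theta_n|/D$ vertices. By the eigenvalue bound, the adjacency matrix of the graph they form has norm at most $1+2\sqrt D\leq3\sqrt D$. This gives (2).
\end{proof}

Discard the finitely many exceptional graphs, let $\Gamma$ be the group of the family $(\Theta_n)$, and let $Z$ be its Cayley graph. Each relator $U\subseteq Z$ is identified with some $\Theta_n$ in a unique label-preserving way, and we call the elements of $C_n$ its \emph{codewords}. Let $K$ be the group of $\F_p$-valued functions on the undirected edges of $Z$ that restrict to a codeword on every relator. It is compact and abelian, and $\Gamma$ acts on it by translation.

\begin{lemma}\label{lem-gate}
Let $o$ be a vertex of $Z$, and let $u$ be a vertex of a relator $U$ nearest to $o$. Every geodesic from a vertex of $U$ to $o$ begins with a segment in $U$ that ends at distance less than $\lambda g(U)$ from $u$.
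\end{lemma}

\begin{proof}
Let $u'$ be the last vertex of the geodesic in $U$. By convexity, the segment up to $u'$ lies in $U$. Suppose $u'\neq u$. Let $\gamma'$ be the rest of the geodesic and $\gamma$ a geodesic from $u$ to $o$. Both meet $U$ only at their initial vertices. Follow them until they first meet, and close up with a geodesic $\sigma\subseteq U$ from $u$ to $u'$. Read the resulting cycle from the meeting point, and let $P$, $P'$, $W$ be as in (S2).

A geodesic subpath of $PP'$ has length at most $|PP'|/2$, whereas
$$
|P|>|PP'|/2+\lambda g(W).
$$
So $P\not\subseteq\sigma$, and hence $W\neq U$. By (S1), $P\cap\sigma$ has length less than $\lambda\min\{g(U),g(W)\}$. The displayed inequality now forces $P$ to contain edges of both $\gamma$ and $\gamma'$. Therefore $P$ contains $\sigma$, and $|\sigma|<\lambda g(U)$.
\end{proof}

\begin{lemma}\label{lem-extend}
Let $U_0$ be a relator of $Z$. There is a function $\beta$ on the edges of $Z$, equal to $-1$ on $U_0$, with the following property. For each vertex $o$ of $U_0$, some $k_o\in K$ agrees with $\beta$ on the ball of radius $g(U_0)/4$ about $o$.
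\end{lemma}

\begin{proof}
Fix a vertex $o$ of $U_0$. Let $\hgt(e)$ be the distance from $o$ to the farther end of the edge $e$. Call an edge $e$ of a relator $U$ \emph{high in $U$} if $\hgt(e)>d(o,U)+g(U)/4$. Lemma \ref{lem-gate} has three consequences.
\begin{itemize}
\item The edges of $U$ that are not high in $U$ lie in a ball of $U$ of radius $g(U)/3$.
\item If $e$ is high in $U$, every geodesic from its farther end to $o$ begins with a segment in $U$ of length greater than $\lambda g(U)$. So, by (S1), an edge is high in at most one relator.
\item No edge of $U_0$ is high in another relator, since such a geodesic would stay in the convex set $U_0$.
\end{itemize}

Given a function $\phi$ on the edges and a set $\mathcal U$ of relators, define $\psi$ by induction on height. On edges that are high in no member of $\mathcal U$, put $\psi=\phi$. Once $\psi$ is defined on all non-high edges of some $U\in\mathcal U$, choose a codeword that agrees with $\psi$ on them, by Lemma \ref{lem-code}(1). Choose $\phi|_U$ if this is such a codeword. Use the chosen codeword to define $\psi$ on the high edges of $U$. No conflict arises, and $\psi$ is a codeword on each member of $\mathcal U$.

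First take $\phi=-1$, and let $\mathcal U$ consist of all relators but $U_0$. The result $\beta$ is $-1$ on $U_0$ and a codeword on every other relator. Now, for an arbitrary vertex $o$ of $U_0$, repeat the procedure with $\phi=\beta$ and all relators. The result $k_o$ lies in $K$. Edges of height at most $g(U_0)/4$ are not high in $U_0$, so induction on height shows that $k_o=\beta$ on them.
\end{proof}

\subsection*{The groups $L$, $F$ and $G$} The relators of the second group must avoid the paths on which a non-zero codeword takes only the values $0$ and $1$.

\begin{lemma}\label{lem-second}
There are finite connected graphs $X_n$ of maximal degree at most $10^4$ and average degree at least $700$, locally injective maps $X_n\to\Theta_n$, and a $C'(\lambda)$ labelling of $(X_n)$ by $\Sigma\times\Sigma$ whose first coordinate is pulled back from $\Theta_n$, with the following property. No non-zero $c\in C_n$, pulled back to $X_n$, takes only the values $0$ and $1$ on a reduced path of length at least $\lambda g(X_n)$.
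\end{lemma}

\begin{proof}
Choose $j$ with $|C_n|(3000/\sqrt D)^j\leq1$. Then choose $m$ with $g(\Theta_m)\geq g(\Theta_n)$ and $\lambda g(\Theta_m)\geq j$. Both graphs are bipartite and $D$-regular, so they have proper edge colourings with $D$ colours. On $V=\Theta_n\times\Theta_m$, join two points if both coordinates are joined by edges of the same colour. The resulting $D$-regular graph covers $\Theta_n$ and $\Theta_m$. Label its edges by the pairs of labels.

Give each edge the weight $1000/D$. Let $\mathcal B$ consist of the reduced paths of length $j$ on which some non-zero $c\in C_n$ takes only the values $0$ and $1$. Each has $j$ distinct edges, and there are at most $|C_n||V|(3\sqrt D)^j$ of them by Lemma \ref{lem-code}(2). Let $X_n$ be the graph given by Lemma \ref{lem-sparse}.

We have $g(X_n)\geq g(\Theta_m)$, which gives the last assertion. Consider a reduced path in $X_n$ of length at least $\lambda g(X_n)$. The first coordinate of its label determines $n$ and the projection of the path to $\Theta_n$. The second then determines its projection to $\Theta_m$. So the labelling satisfies $C'(\lambda)$.
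\end{proof}

Let $\Xi=\Sigma\times\Sigma\times\F_p$, with involution acting trivially on $\F_p$. For $c\in C_n$, let $(X_n,c)$ be $X_n$ labelled by $\Xi$, with the values of $c$ as last coordinate. The family of all $(X_n,c)$ satisfies $C'(\lambda)$. Indeed, the first two coordinates of a long label determine $n$ and the path, and distinct elements of $C_n$ differ somewhere on it. Let $L$ be the group of this family. The first coordinate defines a homomorphism $\pi\colon L\to\Gamma$.

Let $\Xi_1=\Sigma\times\Sigma\times\{1\}$, and let $F\leq L$ be the subgroup it generates. Then $F$ is free, with symmetrized basis $\Xi_1$. For otherwise some cycle is labelled by $\Xi_1$, and (S2) gives a reduced path of length greater than $g(X_n)/2$ in some $(X_n,c)$ on which $c=1$. This contradicts Lemma \ref{lem-second}.

The first coordinates of a word $w$ over $\Xi$ trace a path $e_1e_2\cdots$ in $Z$ starting at $1$. For $k\in K$, let $k\cdot w$ be obtained by adding $k(e_i)$ to the last coordinate of the $i$-th letter. This is an action of $K$ on words, with
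$$
\pi(k\cdot w)=\pi(w),\qquad k\cdot(ww')=(k\cdot w)\big((\pi(w)^{-1}k)\cdot w'\big).
$$
It takes a pair of mutually inverse letters to another such pair. It takes the label of a closed path in $(X_n,c)$ to the label of the same path in $(X_n,c+c')$, where $c'\in C_n$ is the restriction of $k$ to a relator of $Z$. It therefore descends to $L$.

We obtain a continuous action of $K$ on $\Cay(L,\Xi)$ by automorphisms fixing $1$. It is faithful because distinct letters are distinct in $L$, by (S2). Let $L$ act by left translation. As automorphisms,
\begin{equation}\label{commute}
k\,l=(k\cdot l)\,(\pi(l)^{-1}k)\qquad(k\in K,\ l\in L).
\end{equation}
So $G=LK$ is a subgroup of the automorphism group of $\Cay(L,\Xi)$, with compact vertex stabilizer $K$. In the topology of pointwise convergence, $G$ is totally disconnected and locally compact, $K$ is open, and $L$ is a cocompact lattice. In particular $G$ is unimodular, and $F$ is closed with $F\cap K=\{1\}$.

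\begin{theorem}\label{thm-free}
If $\rtimes_\mu$ is any exact crossed-product functor for $G$, then $\rtimes_{\mu|_F}\neq\rtimes_r$.
\end{theorem}

\begin{proof}
Let $x\mapsto l_x$ be a label-preserving embedding of $(X_n,0)$ in $\Cay(L,\Xi)$. The vertices $\bar x=\pi(l_x)$ lie in a relator $U_0\cong\Theta_n$ of $Z$. Apply Lemma \ref{lem-extend} to $U_0$, and put
$$
y_x=l_x\,(\bar x^{-1}k_{\bar x})\in G,\qquad Y_n=\{y_x:x\in X_n\}.
$$
The element $y_x$ sends the vertex $1$ to $l_x$. So $Y_n$ is separated and, by (S1), $y_x^{-1}y_{x'}$ moves the vertex $1$ by exactly $d=d_{X_n}(x,x')$.

Suppose that $d\leq g(\Theta_n)/4$, and let $w$ be the label of a geodesic from $x$ to $x'$ in $(X_n,0)$. By \eqref{commute},
$$
y_x^{-1}y_{x'}=\big((-\bar x^{-1}k_{\bar x})\cdot w\big)\,\big(\bar x'^{-1}(k_{\bar x'}-k_{\bar x})\big).
$$
The function $k_{\bar x}$ equals $-1$ along the projection of the geodesic to $U_0$. So the first factor is a word over $\Xi_1$ of length $d$. The second factor vanishes on the ball of radius $g(\Theta_n)/4-d$ about $1$ in $Z$, since $k_{\bar x}$ and $k_{\bar x'}$ both agree with $\beta$ on the corresponding ball about $\bar x'$. For bounded $d$ it therefore tends to the identity of $K$ as $n\to\infty$. Hence $(Y_n)$ is an approximate $F$-coset.

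Let $f\in\C[F]$ be the indicator function of $\Xi_1$. The same computation shows that, for large $n$, $f[Y_n]$ is the adjacency matrix of $X_n$. So $\|f[Y_n]\|\geq700$.

Now let $Y$ belong to the limit set. It is a translate of a subset of $F$, so $f[Y]$ is the adjacency matrix of a forest. As $\Xi_1K$ is open, the degree bound $10^4$ for the $X_n$ passes to this forest. Thus $\|f[Y]\|\leq2\sqrt{10^4}=200$. By Proposition \ref{prop-lower}(2), $\rtimes_{\mu|_F}\neq\rtimes_r$.
\end{proof}

\begin{corollary}
There is no way to choose an exact crossed-product functor for every locally compact group so that the choices are compatible with restriction to closed subgroups and are reduced for free groups. Moreover, the subgroup $F\leq G$ above acts amenably on no compact $G$-space.
\end{corollary}

\begin{proof}
The first statement is immediate. The second follows from Theorems \ref{thm-pos} and \ref{thm-free}, since $F$ is exact.
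\end{proof}

\section{Some Questions}

We have not found a condition on a general pair $H\leq G$ that is both necessary and sufficient for a positive answer to Q2. For exact subgroups there is a natural candidate.

\begin{question}
If $\rtimes_{\eps_G|_H}=\rtimes_r$, does $H$ act amenably on a compact $G$-space?

\medskip
The converse is part of Theorem \ref{thm-pos}.
\end{question}

\begin{question}
Can $\rtimes_{\E_G|_H}$ be the maximal crossed product for a non-amenable subgroup $H$?

\medskip
In that case, (T) shows that the trivial representation of $H$ extends to a state on $C(X)\rtimes_{\max}H$ for every compact $G$-space $X$. So $H$ would preserve a probability measure on each such space, that is, it would be relatively amenable in the sense of Caprace and Monod \cite{CM}. They asked whether relative amenability implies amenability.
\end{question}

\begin{question}
If $G$ satisfies the reformulated Baum--Connes conjecture with coefficients, do its closed subgroups?

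\medskip
By Theorem \ref{thm-pos} and \cite[Proposition 6.6]{BEWsurvey}, this holds for the subgroups covered by that theorem. Theorems \ref{B} and \ref{C} rule out a general proof by restriction of functors. They distinguish norms, however, and we have not shown that the difference is visible in $K$-theory.
\end{question}

\end{document}
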